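\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\bar}{\overline}

\begin{document}

\title{Difference quotients and the evolving space equivalence\\ for families of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alphonse, Caetano, Djurdjevac and Elliott that identifies Sobolev--Bochner spaces over an evolving family of Banach spaces with their classical counterparts. We show that the weak time derivative is the strong $L^1$ limit of transported difference quotients. The theorem then follows from the completeness of $L^1$. The argument covers all exponents and arbitrary Banach spaces. It replaces the six conditions of the original theorem by a two-sided norm bound, which follows from two of them and is also necessary. We deduce the Gelfand triple version and an Aubin--Lions lemma, and end with examples that the original conditions exclude.
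\end{abstract}

\section{Introduction}
The purpose of this paper is to give an elementary proof that the solution spaces used for evolution equations on moving domains and surfaces are isomorphic to standard Sobolev--Bochner spaces.

To describe the problem, let $X(t)\hookrightarrow Y(t)$, $t\in[0,T]$, be Banach spaces, linked to $X_0:=X(0)$ and $Y_0:=Y(0)$ by isomorphisms $\phi^X_t\colon X_0\to X(t)$ and $\phi^Y_t\colon Y_0\to Y(t)$. Solutions of an equation such as
\[\dot u(t)+A(t)u(t)=F(t)\quad\text{in }Y(t)\]
are sought in a space $\W^{p,q}(X,Y)$. Its elements are $p$-integrable with values in $X(t)$, and their weak time derivatives $\dot u$ are $q$-integrable with values in $Y(t)$. One speaks of an \emph{evolving space equivalence} when $\phi^X$ is an isomorphism from
\[\mathcal W^{p,q}(X_0,Y_0):=\{w\in L^p(0,T;X_0): w'\in L^q(0,T;Y_0)\}\]
onto $\W^{p,q}(X,Y)$. The difficulty is that $\phi^Y_t$ need not extend $\phi^X_t$. The mismatch is measured by
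\[\Pi_t:=(\phi^Y_t)^{-1}\phi^X_t\colon X_0\to Y_0,\]
and the time derivative of $\Pi_t$ enters the definition of $\dot u$ as an additional term.

For Hilbert triples, the equivalence was introduced and studied by Alphonse, Elliott and Stinner \cite{AES}, building on work of Vierling \cite{Vie}. Alphonse, Caetano, Djurdjevac and Elliott \cite{ACDE} developed the theory for general Banach spaces, and the framework and notation used here are theirs. Their main result \cite[Theorem 3.23]{ACDE} lists six conditions that together guarantee the equivalence. Their transport theorem, Aubin--Lions lemma and well-posedness theorem all take this equivalence as a hypothesis; see \cite{Miura} for a recent application.

The proof in \cite{ACDE}, which is the only one we know of, first obtains a product rule for $\Pi_tw(t)$ by density of smooth functions. It then obtains a second product rule for the dual of an extension $\bar\Pi_t$ of $\Pi_t$ to $Y_0$, and finally tests with functions of the form $(\bar\Pi_t^*)^{-1}\xi(t)$. This involves the second and third duals of $Y_0$, and it requires the hypothesis that $(\bar\Pi_t^*)^{-1}$ preserves weak differentiability in time.

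Our proof instead rests on one observation. If $u(t)=\phi_t^Xw(t)$, then
\[w'(t)=\lim_{h\downarrow0}\frac{w(t+h)-w(t)}h\qquad\text{and}\qquad(\phi^Y_t)^{-1}\dot u(t)=\lim_{h\downarrow0}\Pi_t\frac{w(t+h)-w(t)}h\]
in $L^1(0,T;Y_0)$, and each derivative exists exactly when the corresponding limit does. If $\norm{\Pi_tx}{Y_0}$ is comparable to $\norm{x}{Y_0}$, then one family of quotients is Cauchy if and only if the other is. This gives the theorem, without any smooth approximation or use of dual and inverse operators.

\medskip
\noindent Our contributions are as follows:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item we characterise the weak time derivative of \cite{ACDE} by difference quotients (Proposition \ref{prop:dq});
\item we deduce the equivalence theorem, with both of its formulae for the derivatives, under weaker hypotheses (Theorem \ref{thm:main} and Corollary \ref{cor:ACDE});
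\item we show that the remaining hypotheses are necessary (Proposition \ref{prop:nec}).
\end{enumerate}

The tools are old ones. Difference quotients are a standard means of describing vector-valued Sobolev spaces; see Arendt and Kreuter \cite{AK}, who show that the criterion by \emph{bounded} quotients is equivalent to the Radon--Nikodym property. We avoid this property by working with \emph{Cauchy} families. The cancellation behind our estimate \eqref{eq:key} is of the kind found in Friedrichs' commutator lemma \cite{Fri}. Le and Van Bockstal \cite{LVB} use a similar cancellation, with mollifiers, to prove a density result for problems with evolving subdomains. Transported difference quotients appear in the work of Evseev and Menovschikov \cite{EM} on monotone families of Banach spaces, which also gives necessary and sufficient conditions for an isomorphism with a standard Sobolev space. Their spaces are defined through upper gradients and a single family of norms, and differ from those considered here.

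\paragraph{Organisation of the paper.} The definitions are collected in \S\ref{sec:setting}. The theorem is stated and proved in \S\ref{sec:ese}. The remaining sections are not needed for the proof: \S\ref{sec:gelfand} treats Gelfand triples, \S\ref{sec:AL} compactness, and \S\ref{sec:examples} two examples.

\paragraph{Notation and conventions.}
\begin{itemize}[itemsep=0pt]
\item Banach spaces are real, and need not be separable or reflexive. We fix $T\in(0,\infty)$.
\item The pairing of a space with its dual is $\langle\cdot,\cdot\rangle$, and $\mathcal D$ denotes smooth compactly supported functions.
\item For $0<h<T$ we set $\delta_hw(t):=(w(t+h)-w(t))/h$ if $t<T-h$, and $\delta_hw(t):=0$ otherwise.
\item We use the following textbook facts, valid in every Banach space $E$ (see e.g.\ \cite[Chapters 1 and 2]{HNVW}). The space $L^1(0,T;E)$ is complete, and its convergent sequences have a.e.\ convergent subsequences. If $g\in L^1(0,T;E)$ is extended by zero, then almost every $t$ is a Lebesgue point of $g$, that is, $\frac1h\int_{t-h}^{t+h}\norm{g(s)-g(t)}{E}\dd s\to0$, and
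\[\omega_E(g,h):=\sup_{0\le r\le h}\norm{g(\cdot+r)-g}{L^1(\R;E)}\to0\quad\text{as }h\downarrow0.\]
\end{itemize}

\section{Evolving spaces and time derivatives}\label{sec:setting}
This section recalls the definitions of \cite[\S\S2--3]{ACDE}. None of the results of that paper will be used.

A family of Banach spaces $X(t)$ with linear bijections $\phi^X_t\colon X_0\to X(t)$ is called \emph{compatible} if $\phi_0^X$ is the identity, the maps $\phi^X_t$ and $\phi^X_{-t}:=(\phi^X_t)^{-1}$ have norms bounded by a constant $C_X$, and $t\mapsto\|\phi^X_tx\|_{X(t)}$ is measurable for each $x\in X_0$. The space $L^p_X$ consists of the functions $u(t)=\phi^X_tw(t)$ with $w\in L^p(0,T;X_0)$, normed by the $L^p(0,T)$ norm of $t\mapsto\norm{u(t)}{X(t)}$. We write $u=\phi^Xw$ for short. By definition,
\begin{equation}\label{eq:Lp}
C_X^{-1}\norm{w}{L^p(0,T;X_0)}\le\|\phi^Xw\|_{L^p_X}\le C_X\norm{w}{L^p(0,T;X_0)}.
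\end{equation}

The following are the standing assumptions of \cite[\S3]{ACDE}, and they are in force throughout.

\begin{ass}\label{ass:standing}
The families $(X(t),\phi^X_t)$ and $(Y(t),\phi^Y_t)$ are compatible, and $X(t)\hookrightarrow Y(t)$ continuously for each $t$. With $\Pi_t:=\phi^Y_{-t}\phi^X_t$, the function
\[t\mapsto\pi(t;x,y^*):=\langle\Pi_tx,y^*\rangle\]
is continuously differentiable on $[0,T]$ for all $x\in X_0$ and $y^*\in Y_0^*$. Its derivative $\hat\lambda:=\partial_t\pi$ satisfies, for a constant $K$,
\begin{equation}\label{eq:lambda}
|\hat\lambda(t;x,y^*)|\le K\norm{x}{X_0}\norm{y^*}{Y_0^*}.
\end{equation}
\end{ass}

In \cite{ACDE} the bound \eqref{eq:lambda} is imposed for almost all $t$, which by continuity is the same as for all $t$. Integrating it in time gives
\begin{equation}\label{eq:lip}
\norm{\Pi_t-\Pi_s}{\mathcal L(X_0,Y_0)}\le K|t-s|.
\end{equation}
In particular, $(\Pi w)(t):=\Pi_tw(t)$ belongs to $L^1(0,T;Y_0)$ whenever $w\in L^1(0,T;X_0)$, and every Lebesgue point of $w$ is a Lebesgue point of $\Pi w$.

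\begin{defn}[Weak time derivative]\label{defn:weak}
A function $u=\phi^Xw\in L^1_X$ has the \emph{weak time derivative} $\dot u=\phi^Yf\in L^1_Y$ if
\begin{equation}\label{eq:weak}
\int_0^T\langle f(t),\xi(t)\rangle\dd t=-\int_0^T\Big(\pi(t;w(t),\xi'(t))+\hat\lambda(t;w(t),\xi(t))\Big)\dd t\qquad\forall\xi\in\mathcal D((0,T);Y_0^*).
\end{equation}
In this case we write $Dw=f$.
\end{defn}

This is \cite[Definition 3.6]{ACDE} term by term, with the test function there written as $\eta(t)=(\phi^Y_{-t})^*\xi(t)$, so that $\dot\eta(t)=(\phi^Y_{-t})^*\xi'(t)$. The $\hat\lambda$ term is measurable, as one sees by approximating $w$ and $\xi$ by simple functions. Uniqueness of $f$ will follow from Proposition \ref{prop:dq}.

The \emph{stationary} families $X(t)=X_0$ and $Y(t)=Y_0$, with identity maps, also satisfy Assumption \ref{ass:standing}. For them $\Pi_t$ is the inclusion, $\hat\lambda=0$, and \eqref{eq:weak} defines the classical weak derivative $w'=f$.

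\begin{defn}[Evolving space equivalence]
For $p,q\in[1,\infty]$, let $\W^{p,q}(X,Y):=\{u\in L^p_X:\dot u\in L^q_Y\}$ with norm $\norm{u}{L^p_X}+\norm{\dot u}{L^q_Y}$, and let $\mathcal W^{p,q}(X_0,Y_0)$ be the corresponding space for the stationary families. The two spaces are \emph{equivalent} if $w\mapsto\phi^Xw$ maps the second onto the first and there are $C_1,C_2>0$ with
\begin{equation}\label{eq:equiv}
C_1\norm{w}{\mathcal W^{p,q}(X_0,Y_0)}\le\|\phi^Xw\|_{\W^{p,q}(X,Y)}\le C_2\norm{w}{\mathcal W^{p,q}(X_0,Y_0)}.
\end{equation}
\end{defn}

\section{A criterion for evolving space equivalence}\label{sec:ese}
Our criterion consists of two inequalities, with constants $m,M>0$:
\begin{align}
\norm{\Pi_tx}{Y_0}&\le M\norm{x}{Y_0}\qquad\forall x\in X_0,\ t\in[0,T],\label{eq:upper}\\
\norm{\Pi_tx}{Y_0}&\ge m\norm{x}{Y_0}\qquad\ \forall x\in X_0,\ t\in[0,T].\label{eq:lower}
\end{align}
Together they say that $\|\phi^X_tx\|_{Y(t)}$ is comparable to $\norm{x}{Y_0}$, uniformly in $t$.

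\begin{theorem}[Evolving space equivalence]\label{thm:main}
Let Assumption \ref{ass:standing} hold, and let $p,q\in[1,\infty]$, $w\in L^p(0,T;X_0)$ and $u=\phi^Xw$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If \eqref{eq:upper} holds and $w\in\mathcal W^{p,q}(X_0,Y_0)$, then $u\in\W^{p,q}(X,Y)$ and $\norm{Dw(t)}{Y_0}\le M\norm{w'(t)}{Y_0}$ a.e.
\item If \eqref{eq:lower} holds and $u\in\W^{p,q}(X,Y)$, then $w\in\mathcal W^{p,q}(X_0,Y_0)$ and $\norm{Dw(t)}{Y_0}\ge m\norm{w'(t)}{Y_0}$ a.e.
\item If $w'$ and $\dot u$ both exist and each $\Pi_t$ has an extension $\bar\Pi_t\in\mathcal L(Y_0,Y_0)$, then $\dot u(t)=\phi^Y_t\bar\Pi_tw'(t)$ a.e.
\end{enumerate}
In particular, \eqref{eq:upper} and \eqref{eq:lower} imply that $\mathcal W^{p,q}(X_0,Y_0)$ and $\W^{p,q}(X,Y)$ are equivalent.
\end{theorem}

Before proving this, we check that it contains the whole of the original theorem.

\begin{cor}[{\cite[Theorem 3.23]{ACDE}}]\label{cor:ACDE}
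In the setting of Theorem \ref{thm:main}, consider the conditions
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the operators $\Pi_t$ have uniformly bounded extensions $\bar\Pi_t\in\mathcal L(Y_0,Y_0)$;
\item $t\mapsto\bar\Pi_tx$ is Bochner measurable for each $x\in X_0$;
\item the operators $\bar\Pi_t$ have uniformly bounded inverses;
\item $t\mapsto\bar\Pi_t^{-1}y$ is Bochner measurable for each $y\in Y_0$;
\item pointwise application of $(\bar\Pi_t^*)^{-1}$ maps $\mathcal W^{p,q}(Y_0^*,Y_0^*)$ into $\mathcal W^{p,\min(p,q)}(Y_0^*,Y_0^*)$;
\item each functional $\hat\lambda(t;x,\cdot)\in Y_0^{**}$ lies in the canonical image of $Y_0$.
\end{enumerate}
If (a) and (b) hold, then $w\in\mathcal W^{p,q}(X_0,Y_0)$ implies $u\in\W^{p,q}(X,Y)$, with $\dot u(t)=\phi^Y_t\bar\Pi_tw'(t)$. If (a)--(f) hold, then also $u\in\W^{p,q}(X,Y)$ implies $w\in\mathcal W^{p,q}(X_0,Y_0)$, with $w'(t)=\bar\Pi_t^{-1}\phi^Y_{-t}\dot u(t)$, and the two spaces are equivalent.
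\end{cor}
\begin{proof}
Condition (a) gives \eqref{eq:upper}. Condition (c) gives \eqref{eq:lower}, because $x=\bar\Pi_t^{-1}\Pi_tx$. Now apply Theorem \ref{thm:main}. Conditions (b), (d), (e) and (f) are not used.
\end{proof}

\subsection{A characterisation of the weak time derivative by difference quotients}
The proof of Theorem \ref{thm:main} needs one preparatory result, which uses only Assumption \ref{ass:standing}.

\begin{prop}[Difference quotients]\label{prop:dq}
Let $w\in L^1(0,T;X_0)$ and $f\in L^1(0,T;Y_0)$. Then
\[Dw=f\quad\iff\quad\Pi\delta_hw\to f\ \text{ in }L^1(0,T;Y_0)\text{ as }h\downarrow0.\]
In particular, taking the stationary families, $w'=f$ if and only if $\delta_hw\to f$ in $L^1(0,T;Y_0)$.
\end{prop}

\begin{proof}
Suppose that $Dw=f$. Let $a<b$ be Lebesgue points of $w$ in $(0,T)$, and let $y^*\in Y_0^*$. Taking $\xi=\psi y^*$ with $\psi\in\mathcal D(0,T)$ in \eqref{eq:weak} shows that the scalar function $t\mapsto\pi(t;w(t),y^*)$ has the integrable weak derivative $\langle f(t),y^*\rangle+\hat\lambda(t;w(t),y^*)$. This function agrees with its absolutely continuous representative at each of its Lebesgue points, and by \eqref{eq:lip} these include $a$ and $b$. This gives the first identity below, and the second holds because $\hat\lambda=\partial_t\pi$:
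\begin{align*}
\pi(b;w(b),y^*)-\pi(a;w(a),y^*)&=\int_a^b\Big(\langle f(s),y^*\rangle+\hat\lambda(s;w(s),y^*)\Big)\dd s,\\
\pi(b;w(b),y^*)-\pi(a;w(b),y^*)&=\int_a^b\hat\lambda(s;w(b),y^*)\dd s.
\end{align*}
Subtract them, use \eqref{eq:lambda}, and take the supremum over $\norm{y^*}{Y_0^*}\le1$ to get
\begin{equation}\label{eq:key}
\norm{\Pi_a\big(w(b)-w(a)\big)-\int_a^bf(s)\dd s}{Y_0}\le K\int_a^b\norm{w(s)-w(b)}{X_0}\dd s.
\end{equation}
For fixed $h$ and almost every $t\in(0,T-h)$ we may take $a=t$ and $b=t+h$, whence
\[\norm{\Pi_t\delta_hw(t)-f(t)}{Y_0}\le\frac1h\int_0^h\Big(\norm{f(t+r)-f(t)}{Y_0}+K\norm{w(t+r)-w(t+h)}{X_0}\Big)\dd r.\]
Integrating in $t$ and using Fubini's theorem,
\[\norm{\Pi\delta_hw-f}{L^1(0,T;Y_0)}\le\omega_{Y_0}(f,h)+K\omega_{X_0}(w,h)+\int_{T-h}^T\norm{f(t)}{Y_0}\dd t\to0.\]

Conversely, suppose that $\Pi\delta_hw\to f$, and let $\xi\in\mathcal D((0,T);Y_0^*)$. For $x\in X_0$ put $G(t,x):=\pi(t;x,\xi(t))$, extended by zero to all $t\in\R$. For $s,t\in[0,T]$ we have
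\[G(s,x)-G(t,x)=\langle\Pi_sx,\xi(s)-\xi(t)\rangle+\langle(\Pi_s-\Pi_t)x,\xi(t)\rangle.\]
By \eqref{eq:lip} and the definition of $\hat\lambda$, it follows that
\[|G(s,x)-G(t,x)|\le C_\xi|s-t|\norm{x}{X_0}\qquad\text{and}\qquad\partial_tG(t,x)=\pi(t;x,\xi'(t))+\hat\lambda(t;x,\xi(t)).\]
When $h$ is so small that $\xi$ is supported in $(0,T-h)$, a shift of the integration variable gives
\[\int_0^T\langle\Pi_t\delta_hw(t),\xi(t)\rangle\dd t=-\int_0^T\frac{G(t,w(t))-G(t-h,w(t))}h\dd t.\]
The integrand on the right is dominated by $C_\xi\norm{w(t)}{X_0}$. Letting $h\downarrow0$ yields \eqref{eq:weak}.
\end{proof}

\begin{remark}
The first half of the proof uses only test functions of the form $\psi y^*$. Hence these suffice in \eqref{eq:weak}, and $w'$ is also the usual distributional derivative defined with scalar test functions.
\end{remark}

\subsection{Proof of the equivalence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
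By Proposition \ref{prop:dq} and completeness, $w'$ exists in $L^1(0,T;Y_0)$ if and only if $(\delta_hw)$ is Cauchy in that space as $h\downarrow0$. Likewise, $Dw$ exists if and only if $(\Pi\delta_hw)$ is Cauchy. Take $x=\delta_hw(t)-\delta_kw(t)\in X_0$ in \eqref{eq:upper} or \eqref{eq:lower} and integrate in $t$. We find that under \eqref{eq:upper} the existence of $w'$ implies that of $Dw$, and under \eqref{eq:lower} the existence of $Dw$ implies that of $w'$.

Once both derivatives exist, there is a sequence $h_n\downarrow0$ such that, for almost every $t$,
\[\delta_{h_n}w(t)\to w'(t)\qquad\text{and}\qquad\Pi_t\delta_{h_n}w(t)\to Dw(t)\qquad\text{in }Y_0.\]
Put $x=\delta_{h_n}w(t)$ in \eqref{eq:upper}, in \eqref{eq:lower}, or in $\Pi_tx=\bar\Pi_tx$, and let $n\to\infty$. This gives the pointwise statements in (i), (ii) and (iii) respectively. Taking $L^q$ norms of the pointwise bounds and using \eqref{eq:Lp} for $X$ and $Y$ gives the claimed integrability and \eqref{eq:equiv}.
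\end{proof}

\subsection{Necessity of the criterion}
Testing with rapidly oscillating functions shows that the criterion cannot be weakened.

\begin{prop}[Necessity]\label{prop:nec}
If $\mathcal W^{p,q}(X_0,Y_0)$ and $\W^{p,q}(X,Y)$ are equivalent for one pair $p,q\in[1,\infty]$, then \eqref{eq:upper} and \eqref{eq:lower} hold. Consequently the spaces are equivalent for every pair.
\end{prop}
\begin{proof}
Fix $x\in X_0$ and an open interval $J\subset(0,T)$. Choose continuous sawtooth functions $\psi_n$ that vanish outside $J$, satisfy $|\psi_n'|=1$ a.e.\ on $J$, and tend to zero uniformly. By Proposition \ref{prop:dq}, $w_n:=\psi_nx$ has $w_n'(t)=\psi_n'(t)x$ and $Dw_n(t)=\psi_n'(t)\Pi_tx$. Inserting $w_n$ in \eqref{eq:equiv} and letting $n\to\infty$ gives
\[C_1C_Y^{-1}\norm{x}{Y_0}\le|J|^{-1/q}\norm{\Pi_{(\cdot)}x}{L^q(J;Y_0)}\le C_2C_Y\norm{x}{Y_0}.\]
As $J$ shrinks to a point $t\in[0,T]$, the middle term tends to $\norm{\Pi_tx}{Y_0}$ by \eqref{eq:lip}.
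\end{proof}

\section{The Gelfand triple setting}\label{sec:gelfand}
We now turn to the setting of \cite[\S4]{ACDE}. Let $X(t)\hookrightarrow H(t)\hookrightarrow X^*(t)$ be Gelfand triples, with $X(t)$ reflexive and dense in the Hilbert space $H(t)$. Suppose that the three families are compatible, with maps $\phi^X_t=\phi^H_t|_{X_0}$, $\phi^H_t$ and $(\phi^X_{-t})^*$ respectively. Suppose also that, for $x,z\in H_0$, the function $t\mapsto(\phi^H_tx,\phi^H_tz)_{H(t)}$ is continuously differentiable, with derivative bounded by $C\norm{x}{H_0}\norm{z}{H_0}$.

Take $Y(t)=X^*(t)$ and identify $Y_0^*$ with $X_0$. Then
\begin{equation}\label{eq:sym}
\langle\Pi_tx,z\rangle=(\phi^H_tx,\phi^H_tz)_{H(t)}=\langle\Pi_tz,x\rangle\qquad\forall x,z\in X_0,
\end{equation}
so Assumption \ref{ass:standing} holds. We recover \cite[Theorem 4.6]{ACDE} without its hypotheses on the measurability and time regularity of $\Pi_t^{-1}$.

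\begin{cor}[Equivalence for Gelfand triples]
Let $p,q\in[1,\infty]$. If the $\Pi_t$ are uniformly bounded operators from $X_0$ to $X_0$, then their duals $\bar\Pi_t\colon X_0^*\to X_0^*$ extend them, and \eqref{eq:upper} holds. If in addition the $\Pi_t\colon X_0\to X_0$ have uniformly bounded inverses, then $\mathcal W^{p,q}(X_0,X_0^*)$ and $\W^{p,q}(X,X^*)$ are equivalent. In both cases the derivatives are related as in Theorem \ref{thm:main}(iii).
\end{cor}
\begin{proof}
For $x,z\in X_0$, the symmetry \eqref{eq:sym} gives $\langle\bar\Pi_tx,z\rangle=(x,\Pi_tz)_{H_0}=\langle\Pi_tx,z\rangle$, so $\bar\Pi_t$ extends $\Pi_t$. Passing to duals preserves norms and inverses. Thus the first hypothesis gives \eqref{eq:upper} and the second gives \eqref{eq:lower}.
\end{proof}

\section{The Aubin--Lions lemma}\label{sec:AL}
We use the following classical result \cite[Corollary 4]{Simon}. If $X_0\hookrightarrow Z_0\hookrightarrow Y_0$ are Banach spaces, the first embedding is compact and $1\le p<\infty$, then $\mathcal W^{p,1}(X_0,Y_0)$ embeds compactly in $L^p(0,T;Z_0)$. The transfer to evolving spaces is as in \cite[Theorem 5.2]{ACDE}, and it needs only the lower bound.

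\begin{cor}[Aubin--Lions lemma]
Let \eqref{eq:lower} hold. Let $(Z(t),\phi^Z_t)$ be compatible, with $Z_0$ as above and $\phi^Z_t|_{X_0}=\phi^X_t$. Then $\W^{p,q}(X,Y)$ embeds compactly in $L^p_Z$ for $p\in[1,\infty)$ and $q\in[1,\infty]$.
\end{cor}
\begin{proof}
If $u_n=\phi^Xw_n$ is bounded in $\W^{p,q}(X,Y)$, then $w_n$ is bounded in $\mathcal W^{p,1}(X_0,Y_0)$ by Theorem \ref{thm:main}(ii). A subsequence of $w_n$ therefore converges in $L^p(0,T;Z_0)$, and along it $u_n=\phi^Zw_n$ converges in $L^p_Z$.
\end{proof}

\section{Examples}\label{sec:examples}
In the two examples below, Theorem \ref{thm:main} gives the equivalence for all exponents, although condition (e) or (f) of Corollary \ref{cor:ACDE} fails.

\begin{eg}[Two tangential velocities on a circle]
Let $\Gamma=\R/2\pi\mathbb Z$, $X(t)=H^1(\Gamma)$ and $Y(t)=L^2(\Gamma)$. Let $\phi^X_t$ be the identity and $\phi^Y_ty=y(\cdot-t)$. Then $\Pi_tx=x(\cdot+t)$ and
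\[\hat\lambda(t;x,y)=\int_\Gamma\partial_\theta x(\theta+t)\,y(\theta)\dd\theta,\]
so Assumption \ref{ass:standing}, \eqref{eq:upper} and \eqref{eq:lower} hold with $K=M=m=1$.

The only bounded extension $\bar\Pi_t$ is translation on $L^2(\Gamma)$, and $(\bar\Pi_t^*)^{-1}=\bar\Pi_t$. This sends a time-independent $y\in L^2(\Gamma)\setminus H^1(\Gamma)$, with Fourier coefficients $y_k$, to $t\mapsto y(\cdot+t)$. A weak time derivative of the latter would have Fourier coefficients $ike^{ikt}y_k$, which are not square summable. Hence (e) fails.
\end{eg}

\begin{eg}[A moving line in $c_0$]
Let $Y(t)=c_0$ with $\phi^Y_t$ the identity. Let $X(t)$ be the line spanned by the unit vector
\[v(t)=\Big(1,\ \sin t,\ \frac{\sin2t}2,\ \frac{\sin3t}3,\ \dots\Big),\]
and set $\phi^X_tv(0)=v(t)$. For $y^*=(y_n)_{n\ge0}\in\ell^1$ we have $\hat\lambda(t;v(0),y^*)=\sum_{n\ge1}y_n\cos nt$, which is continuous in $t$. Again Assumption \ref{ass:standing}, \eqref{eq:upper} and \eqref{eq:lower} hold with $K=M=m=1$. The sequence $(\cos nt)_{n\ge1}$ does not belong to $c_0$ for any $t$, so (f) fails.
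\end{eg}

\begin{thebibliography}{99}
\bibitem{ACDE} A.~Alphonse, D.~Caetano, A.~Djurdjevac and C.~M. Elliott. Function spaces, time derivatives and compactness for evolving families of Banach spaces with applications to PDEs. \emph{J. Differential Equations}, 353:268--338, 2023. Statement numbers refer to arXiv:2105.07908.

\bibitem{AES} A.~Alphonse, C.~M. Elliott and B.~Stinner. An abstract framework for parabolic PDEs on evolving spaces. \emph{Port. Math.}, 72(1):1--46, 2015.

\bibitem{AK} W.~Arendt and M.~Kreuter. Mapping theorems for Sobolev spaces of vector-valued functions. arXiv:1611.06161, 2016.

\bibitem{EM} N.~Evseev and A.~Menovschikov. Sobolev space of functions valued in a monotone Banach family. arXiv:2003.10657, 2020.

\bibitem{Fri} K.~O. Friedrichs. The identity of weak and strong extensions of differential operators. \emph{Trans. Amer. Math. Soc.}, 55:132--151, 1944.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis. \emph{Analysis in Banach Spaces, Volume I}. Springer, 2016.

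\bibitem{LVB} V.~C. Le and K.~Van Bockstal. Parabolic PDEs on a fixed domain with evolving subdomains: function spaces and well-posedness. arXiv:2510.14373, 2025.

\bibitem{Miura} T.-H. Miura. Thin-film limit of the parabolic $p$-Laplace equation in a moving thin domain. arXiv:2601.09386, 2026.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem{Vie} M.~Vierling. Parabolic optimal control problems on evolving surfaces subject to point-wise box constraints on the control -- theory and numerical realization. \emph{Interfaces Free Bound.}, 16(2):137--173, 2014.
\end{thebibliography}

\end{document}
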